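\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Shock-free MHD flows past an obstacle]{On three dimensional shock-free magnetohydrodynamic flows past an obstacle with Alfv\'enic zones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study steady ideal compressible magnetohydrodynamic flows past a smooth obstacle, with the magnetic field parallel to the velocity. If the incoming stream is supersonic and sub-Alfv\'enic, or subsonic and moderately super-Alfv\'enic, the equations are elliptic at infinity but become hyperbolic on the way to any stagnation point. We prove that shock-free weak solutions nevertheless exist for every obstacle. They exist for all such streams of small or large Mach number, and at every Mach number other than one if the Alfv\'en number is close to one. They can be continued until they become sonic. In place of stagnation points they contain a bounded zone, with nonempty interior, in which the gas moves exactly at the Alfv\'en speed. The density and pressure are continuous and unique, the flow is smooth and unique outside the zone, and no force acts on the obstacle.
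\end{abstract}

\keywords{Steady MHD, aligned fields, flow past an obstacle, mixed type, relaxation, Baire category}
\subjclass[2020]{76W05, 35M12, 35J70, 49J45}
\maketitle

\section{Introduction and main results}

The steady motion of an inviscid, perfectly conducting gas obeys the equations of ideal magnetohydrodynamics (MHD),
\begin{equation}\label{mhd}
\begin{cases}
\dv(\rho u)=0,\\
\dv\mathbb T=0,\qquad \mathbb T=\rho u\otimes u-H\otimes H+(P+\frac12|H|^2)I,\\
\dv\big(\rho\mathcal Bu+H\times(u\times H)\big)=0,\\
\curl(u\times H)=0,\qquad \dv H=0.
\end{cases}
\end{equation}
The unknowns are the density $\rho$, the velocity $u$, the pressure $P$ and the magnetic field $H$. The gas is polytropic, $P=S\rho^\gamma$ with $\gamma>1$, and $\mathcal B=\frac12|u|^2+\frac{\gamma P}{(\gamma-1)\rho}$ is the Bernoulli function.

Let the obstacle $K\subset\R^3$ be the closure of a nonempty bounded open set with $C^\infty$ boundary, and assume that $\Omega=\R^3\setminus K$ is connected. We seek flows in $\Omega$ with $u\cdot n=H\cdot n=0$ on $\partial\Omega$ that tend at infinity to a uniform stream
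\[
\rho=\rho_\infty,\quad u=q_\infty e_3,\quad P=P_\infty,\quad H=\kappa\rho_\infty q_\infty e_3,\qquad \kappa\neq0 .
\]

Without a magnetic field, the subsonic theory is due to Shiffman \cite{Sh} and Bers \cite{Be} in the plane, and to Finn--Gilbarg \cite{FG} and Dong--Ou \cite{DO} in space. A unique subsonic irrotational flow exists at small Mach numbers and can be continued until it becomes sonic. Recent extensions allow external forces \cite{GW} and axisymmetric vorticity \cite{WWW}.

The magnetic counterpart of this theory concerns aligned flows, $H=\kappa\rho u$. In a smooth aligned flow, $\kappa$, $S$ and $\mathcal B$ are constant along streamlines. When they are constant throughout, the momentum equation reads $\curl v\times u=0$, where
\[
v=(1-\kappa^2\rho)u .
\]
This reduction goes back to Grad \cite{Gr} and Imai \cite{Im}; see Weng and Yang \cite{WY} for the equations of the modified vorticity $\curl v$ when $\kappa,S,\mathcal B$ vary. Irrotational flow is thus replaced by the system
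\begin{equation}\label{pot}
\dv(\rho u)=0,\qquad v\ \text{is a gradient}.
\end{equation}
Its type depends on the Mach number $M=|u|(\rho/\gamma P)^{1/2}$ and the Alfv\'en number $A=(\kappa^2\rho)^{-1/2}$. As found by Taniuti \cite{Ta} and Kogan \cite{Ko}, it is elliptic in the three regimes
\[
\text{(I)}\ M<1<A,\qquad \text{(II)}\ A<1<M,\qquad \text{(III)}\ A^2+M^2<1,
\]
and hyperbolic in the two remaining ones. Flows past thin bodies were analysed by linearization \cite{MR,SR}. Flows crossing the transitions were examined by Seebass \cite{Se} and Chu \cite{Ch}, and aligned flows past a blunt body have been computed numerically \cite{DLP}. The closest rigorous results known to us are those of Weng and Yang \cite{WY,WY2}, who construct shocks in nozzles near background flows that are super-Alfv\'enic everywhere.

We consider incoming streams with $(M_\infty,A_\infty)$ in $\mathcal P=\mathcal P_+\cup\mathcal P_-$, where
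\begin{align*}
\mathcal P_+&=\big\{0<M_\infty<1,\ \ 1<A_\infty<(1+\tfrac{\gamma-1}2M_\infty^2)^{\frac1{2(\gamma-1)}}\big\},\\
\mathcal P_-&=\{M_\infty>1,\ \ 0<A_\infty<1\}.
\end{align*}
These are exactly the streams of regimes (I) and (II) whose stagnation state lies in regime (III). A continuous flow past a ball has a stagnation point. For a stream in $\mathcal P$ it must therefore cross the hyperbolic band
\[
A<1,\qquad M<1,\qquad A^2+M^2>1 .
\]
No smallness assumption removes this change of type. To our knowledge, the existence of a solution of \eqref{pot} past a given smooth body has remained open for all streams in $\mathcal P$. We solve this problem for weak solutions, by constructing flows that avoid the band.

\begin{definition}\label{adm}
Let $(M_\infty,A_\infty)\in\mathcal P_\sigma$, $\sigma=\pm1$. Bounded measurable functions $(\rho,u,P,H)$ on $\Omega$, with $\rho>0$, form an \emph{admissible flow} if the following hold.
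\begin{enumerate}[(i)]
\item $H=\kappa\rho u$, and $S$ and $\mathcal B$ have their free stream values.
\item $\int_\Omega\rho u\cdot\nabla\zeta=0$ for all $\zeta\in C_c^\infty(\R^3)$, and $\int_\Omega\mathbb T:\nabla X=0$ for all $X\in C_c^\infty(\R^3;\R^3)$ tangent to $\partial\Omega$.
\item $v$ is the gradient of a function on $\Omega$, and $u-q_\infty e_3\in L^2(\Omega)$.
\item $\sigma(A-1)\ge0$ a.e., and $\essinf_\Omega\sigma(1-M)>0$.
\end{enumerate}
\end{definition}

By (i) and (ii), an admissible flow is a weak solution of the full system \eqref{mhd} with the wall conditions. Its entropy is constant, so it has no shocks. Condition (iv) keeps it in the regime of the free stream, except that $A=1$ is allowed. Let $\mathcal S\subset\mathcal P$ be the set of $(M_\infty,A_\infty)$ for which an admissible flow exists.

\begin{theorem}\label{existence}
For every obstacle $K$ and every $\gamma>1$ the following hold.
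\begin{enumerate}[(1)]
\item There are $0<M_1<1<M_2$, depending only on $K$ and $\gamma$, such that $\mathcal S$ contains every point of $\mathcal P$ with $M_\infty<M_1$ or $M_\infty>M_2$.
\item For every positive $M_0\ne1$, $\mathcal S$ contains all points of $\mathcal P$ that are sufficiently close to $(M_0,1)$.
\item $\mathcal S$ is open. If a sequence in $\mathcal S$ converges to a point of $\mathcal P\setminus\mathcal S$, then the corresponding flows satisfy $\essinf_\Omega|M-1|\to0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{structure}
Fix a free stream with $(M_\infty,A_\infty)\in\mathcal S$.
\begin{enumerate}[(1)]
\item The functions $\rho$, $P$, $|u|$ and $|H|$ are continuous in $\Omega$ and are the same for all admissible flows. The \emph{Alfv\'enic zone} $Z=\{x\in\Omega:A(x)=1\}$ is bounded and has nonempty interior. In $\Omega\setminus Z$ the flow is unique and $C^\infty$, and it tends to the free stream at infinity.
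\item The total force on $K$ vanishes: $\int_\Omega\mathbb T\nabla\zeta=0$ for every $\zeta\in C_c^\infty(\R^3)$ equal to $1$ near $K$.
\item If $K$ is a body of revolution about the $x_3$-axis, there is an axisymmetric admissible flow without swirl that has locally bounded variation in the interior of $Z$ away from the axis.
\end{enumerate}
\end{theorem}

In particular, if the Mach number is large, a sub-Alfv\'enic stream of any field strength passes a blunt body with no bow shock and no drag. Any jumps inside $Z$ only turn $u$ and $H$, as at an Alfv\'en discontinuity.

For a general obstacle the direction of $u$ in $Z$ is only shown to be measurable, and we do not claim that it is unique. Some irregularity is unavoidable: $|u|$ is bounded below, so for a ball $u$ cannot be continuous on $\overline\Omega$. We do not study dynamical stability, or flows that enter the hyperbolic band.

The proof takes the mass flux $m=\rho u$ as the unknown. Replacing $v$ by zero when $|m|$ is below its Alfv\'enic value gives a convex problem of the type met in congested transport \cite{BCS}. Two difficulties remain. The first is to keep the relaxed solution away from the sonic state. For this we prove a bound for $|m|$ that is independent of the degeneracy, in the spirit of the global gradient bounds of \cite{CM}. The second is to turn the relaxed solution into a true one. The Baire category method \cite{DM,DS} needs a strict subsolution, and none is available a priori. We produce strict subsolutions locally by max-flow min-cut duality \cite{St}, using an estimate related to the study of Lebesgue points of calibrations in \cite{CGN}.

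Section \ref{sec2} introduces the relaxed problem and reduces both theorems to Theorem \ref{main}, which is proved in Section \ref{sec3}.

\section{The reformulation of the flow problem}\label{sec2}

\subsection{The equations in terms of the mass flux}

The scaling
\[
(\rho,u,P,H)\mapsto(\lambda\rho,\nu u,\lambda\nu^2P,\lambda^{1/2}\nu H)
\]
preserves \eqref{mhd}, $M$ and $A$. So we may assume that $P=\rho^\gamma/\gamma$ and $\mathcal B=\frac{\gamma+1}{2(\gamma-1)}$. With $m=\rho u$ we then have
\[
\rho=\Big(\frac{\gamma+1}{2+(\gamma-1)M^2}\Big)^{\frac1{\gamma-1}},\qquad |m|=M\rho^{\frac{\gamma+1}2}.
\]
As $M$ increases, $|m|$ rises from $0$ to its maximum $1$ at $M=1$ and then decreases to $0$. On the subsonic branch ($\sigma=1$) and on the supersonic branch ($\sigma=-1$) we can therefore write
\[
1/\rho=V_\sigma(|m|),\qquad V_\sigma\in C^\infty(0,1),\qquad \sigma V_\sigma'>0 .
\]
Put $j=\rho_\infty q_\infty\in(0,1)$, so that $\kappa^2=V_\sigma(j)/A_\infty^2$. Since $V_+(0+)$ is the reciprocal of the stagnation density and $V_-(0+)=\infty$, the condition $(M_\infty,A_\infty)\in\mathcal P_\sigma$ means exactly that
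\[
V_\sigma(a)=\kappa^2\quad\text{for some }a\in(0,j).
\]
On this branch $v=(V_\sigma(|m|)-\kappa^2)m$, and $\sigma(A-1)\ge0$ if and only if $|m|\ge a$.

For $\ell\in(j,1)$ choose a smooth nondecreasing $\tau_\ell:[0,\infty)\to[0,1)$ that equals the identity on $[0,\ell]$ and is constant on $[1,\infty)$. Define $\beta(0)=0$ and
\begin{equation}\label{beta}
\beta(s)=\big[\sigma\big(V_\sigma(\tau_\ell(s))-\kappa^2\big)\big]_+\qquad(s>0).
\end{equation}
Then $\sigma v=\beta(|m|)m$ whenever $a\le|m|\le\ell$.

\subsection{The relaxed problem}

A \emph{coefficient} is a nondecreasing Lipschitz function $\beta:[0,\infty)\to[0,\infty)$ that is constant on $[1,\infty)$. It has \emph{threshold} $a>0$ if its zero set is $[0,a]$. The function \eqref{beta} is a coefficient with threshold $a$, and it is smooth on $[a,\infty)$. For a coefficient $\beta$ set
\[
F(\xi)=\beta(|\xi|)\xi=\nabla W(\xi),\qquad W(\xi)=\int_0^{|\xi|}s\beta(s)\,ds .
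\]
The function $W$ is convex, and $F$ is Lipschitz with constant $\Lambda=\sup\beta+\operatorname{Lip}\beta$. Let
\[
\mathcal M_j=\Big\{m:\ m-je_3\in L^2(\Omega),\ \ \int_\Omega m\cdot\nabla\zeta=0\ \text{ for all }\zeta\in C_c^\infty(\R^3)\Big\}.
\]

\medskip\noindent\textbf{Problem R.} Given a coefficient $\beta$ and $j>0$ with $\beta(j)>0$, find $m\in\mathcal M_j$ such that $F(m)=\nabla\phi$ for some function $\phi$ on $\Omega$.

\begin{lemma}[Equivalence]\label{equiv}
Let $\beta$ be given by \eqref{beta}. Then $m=\rho u$ is a bijection from the admissible flows with $|\rho u|\le\ell$ onto the solutions of Problem R with $a\le|m|\le\ell$. All these flows satisfy Theorem \ref{structure}(2).
\end{lemma}

\begin{proof}
Given $m$ with $a\le|m|\le\ell$, set $\rho=1/V_\sigma(|m|)$, $u=m/\rho$ and $H=\kappa m$. On this range $u$ and $m$ are Lipschitz functions of each other. So the only point to check in the correspondence is that a solution of Problem R satisfies the momentum equation.

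Let $G$ be the convex conjugate of $W$. It is locally Lipschitz and $C^1$ away from the origin, with $G(0)=0$. Moreover $m\in\partial G(\nabla\phi)$ and $G(\nabla\phi)=m\cdot F(m)-W(m)$. Write $\mu=|m|$. By Bernoulli's law $dP=-\mu\,d|u|$, and hence
\[
d\big(P+\tfrac12|H|^2\big)=-\mu\,d\big(|u|-\kappa^2\mu\big)=-\sigma\mu\,d(\mu\beta(\mu))=-\sigma\,d\big(m\cdot F(m)-W(m)\big).
\]
Consequently, for a constant $c$,
\begin{equation}\label{stress}
\mathbb T=cI+\sigma\big(\nabla\phi\otimes m-G(\nabla\phi)I\big).
\end{equation}
Since $m\in\partial G(\nabla\phi)\cap\mathcal M_j$, we have $\int_\Omega[G(\nabla\phi+\nabla\zeta)-G(\nabla\phi)]\ge0$ for all Lipschitz $\zeta$ with bounded support. Take $\phi+\zeta=\phi\circ\Phi_s^{-1}$, where $\Phi_s$ is the flow of a field $X$ as in Definition \ref{adm}(ii). Then
\[
s\mapsto\int_\Omega\big[G\big((D\Phi_s)^{-T}\nabla\phi\big)\det D\Phi_s-G(\nabla\phi)\big]
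\]
has a minimum at $s=0$. The integrand vanishes identically where $\nabla\phi=0$, and elsewhere it is $C^1$ in $s$ with bounded derivative. Differentiating at $s=0$ gives $\int_\Omega\mathbb T:\nabla X=0$.

For the force, put $w=m-je_3$ and $\nabla\psi=F(m)-F(je_3)$. By \eqref{stress},
\[
\sigma\mathbb T=\text{const}+F(je_3)\otimes w+j(\nabla\psi\otimes e_3-\partial_3\psi\,I)+O(|w|^2).
\]
If $\zeta=1$ near $K$, the first three terms contribute nothing to $\int_\Omega\mathbb T\nabla\zeta$, because $\dv w=0$ with $\int_\Omega w\cdot\nabla\zeta=0$, and mixed derivatives commute. The integral does not depend on the choice of $\zeta$, since $\dv\mathbb T=0$. With $\zeta(x/L)$ in place of $\zeta$ it is $O(L^{-1}\|w\|_{L^2}^2)$, so it is zero.
\end{proof}

\begin{theorem}\label{main}
Let $\beta$ be a coefficient with threshold $a$, and let $j>a$. Problem R has a solution. All solutions are bounded and have the same $\nabla\phi=F(m)$ and the same norm $T(\beta,j)=\|m\|_{L^\infty}$. Moreover:
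\begin{enumerate}[(1)]
\item $j\le T(\beta,j)\le C_Kj$, where $C_K$ depends only on $K$.
\item Set $T(\beta,a)=a$. Let $\beta_n,\beta$ be coefficients with thresholds $a_n,a$. If $\beta_n\to\beta$ uniformly with bounded Lipschitz constants, $j_n>a_n$ and $j_n\to j\ge a$, then $T(\beta_n,j_n)\to T(\beta,j)$.
\item $\nabla\phi$ is continuous in $\Omega$, tends to $F(je_3)$ at infinity, and vanishes on a nonempty open set.
\item There is a solution with $|m|\ge a$ a.e. For a body of revolution about the $x_3$-axis it can be chosen axisymmetric, without swirl, and locally $BV$ in the interior of $\{\nabla\phi=0\}$ away from the axis.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorems \ref{existence} and \ref{structure}, assuming Theorem \ref{main}]
Write $T_\ell$ for $T(\beta,j)$ with $\beta$ as in \eqref{beta}. Every admissible flow has $\|\rho u\|_{L^\infty}<1$. By Lemma \ref{equiv} and Theorem \ref{main}(4), a stream lies in $\mathcal S$ if and only if $T_\ell\le\ell$ for some $\ell\in(j,1)$. In that case $T_\ell=\|\rho u\|_{L^\infty}$ for every $\ell\in(\|\rho u\|_{L^\infty},1)$.

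Since $j\to0$ as $M_\infty\to0$ or $M_\infty\to\infty$, Theorem \ref{existence}(1) follows from $T_\ell\le C_Kj$.

For fixed $\ell$, Theorem \ref{main}(2) shows that $T_\ell$ depends continuously on the stream. This holds up to the line $A_\infty=1$, on which $j=a$ and $T_\ell=j<\ell$. We obtain Theorem \ref{existence}(2) and the openness of $\mathcal S$. Suppose that streams in $\mathcal S$ converge to a point of $\mathcal P$, and that $\|\rho u\|_{L^\infty}\le k<1$ along a subsequence. For $\ell\in(k,1)$ the limit stream has $T_\ell\le k$, so it lies in $\mathcal S$. This proves Theorem \ref{existence}(3).

For Theorem \ref{structure}, two admissible flows solve the same Problem R once $\ell$ is close to $1$, so they have the same $\nabla\phi$. The map $s\mapsto s\beta(s)$ is a homeomorphism from $[a,\infty)$ onto $[0,\infty)$. Hence $|m|$ is a continuous function of $\nabla\phi$, and $Z=\{\nabla\phi=0\}$. Off $Z$ we have $m=\nabla G(\nabla\phi)$, and $\phi$ is a $C^1$ solution of the smooth elliptic equation $\dv\nabla G(\nabla\phi)=0$. So $\phi$ is smooth there. The remaining assertions are Theorem \ref{main}(3),(4) and Lemma \ref{equiv}.
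\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec3}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $B_r(x)$ for balls. A bounded element of $\mathcal M_j$ is extended by zero to $K$. It is then divergence free in $\R^3$ and may be tested against compactly supported Lipschitz functions.

\medskip\noindent\textbf{Step 1. Solvability and stability.}
We first construct comparison fields. Use cylindrical coordinates and choose $R$ with $K\subset\{r<R,\ |x_3|<R\}$. Fix $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. For $L\ge R$ put $\alpha(x_3)=R\chi(x_3/L)$ and
\[
\Psi_L=\tfrac12\big(r^2-\alpha^2\chi(r/L)\big)_+,\qquad z_L=r^{-1}\big(\partial_r\Psi_L\,e_3-\partial_3\Psi_L\,e_r\big).
\]
The field $z_L$ is bounded and divergence free in $\R^3$, and it vanishes on $\{r<\alpha\}\supset K$. Where $r>\alpha$ we have $|z_L\cdot e_r|\le CL^{-1}$ and $|z_L\cdot e_3-1|\le CL^{-2}$. Hence
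\begin{equation}\label{zL}
jz_L\in\mathcal M_j,\qquad |z_L|\le1+CL^{-2},\qquad |\{z_L\ne e_3\}|\le CL^3,
\end{equation}
with $C$ depending only on $R$.

Let $\beta$ be any coefficient with $\beta(j)>0$. Since $\beta$ is nondecreasing,
\begin{equation}\label{mono}
(F(\xi)-F(\xi'))\cdot(\xi-\xi')\ge\tfrac12\big(\beta(|\xi|)+\beta(|\xi'|)\big)|\xi-\xi'|^2 .
\end{equation}
Indeed, the difference of the two sides is $\frac12(\beta(|\xi|)-\beta(|\xi'|))(|\xi|^2-|\xi'|^2)$. So the convex function $W_j(\xi)=W(\xi)-W(je_3)-F(je_3)\cdot(\xi-je_3)$ satisfies
\begin{equation}\label{coer}
\tfrac14\beta(j)|\xi-je_3|^2\le W_j(\xi)\le\tfrac12\Lambda|\xi-je_3|^2 .
\end{equation}
Also, for $k\ge j$,
\begin{equation}\label{tail}
W_j(\xi)\ge\int_j^{|\xi|}\big(s\beta(s)-j\beta(j)\big)\,ds\ge\tfrac12\beta(k)(|\xi|-k)_+^2 .
\end{equation}

The set $\mathcal M_j$ is a translate of a closed subspace $\mathcal M_0$ of $L^2(\Omega)$. By the Helmholtz decomposition \cite[Chapter III]{Ga}, the orthogonal complement of $\mathcal M_0$ consists of all square integrable gradients. Therefore the solutions of Problem R are exactly the minimizers of $\int_\Omega W_j(m)$ over $\mathcal M_j$. By \eqref{coer} they form a nonempty, convex, weakly compact set $\mathcal R$.

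If $m,m'\in\mathcal R$, then $\int_\Omega(F(m)-F(m'))\cdot(m-m')=0$. By \eqref{mono}, at almost every point either $m=m'$ or $\beta(|m|)=\beta(|m'|)=0$. So $F(m)$ and $\|m\|_\infty\in[j,\infty]$ do not depend on $m\in\mathcal R$.

\begin{lemma}\label{stab}
Let $\beta_n\to\beta$ be uniformly convergent coefficients with bounded Lipschitz constants, and let $j_n\to j$ with $\beta(j)>0$. Let $m_n,m$ be corresponding solutions. Then $(|m_n|-k)_+\to(|m|-k)_+$ in $L^2(\Omega)$ for every $k>j$. In particular $\|m\|_\infty\le\liminf\|m_n\|_\infty$.
\end{lemma}

\begin{proof}
Put $\tilde m_n=(j_n/j)m\in\mathcal M_{j_n}$. By minimality and \eqref{coer}, $m_n-\tilde m_n$ is bounded in $\mathcal M_0$. Orthogonality gives
\[
\int_\Omega(F_n(m_n)-F_n(\tilde m_n))\cdot(m_n-\tilde m_n)=\int_\Omega Q_n\cdot(m_n-\tilde m_n),
\]
where $Q_n=F(m)-F(je_3)-F_n(\tilde m_n)+F_n(j_ne_3)$. We have $Q_n\to0$ pointwise and $|Q_n|\le C|m-je_3|$, so the right side tends to zero. By \eqref{mono}, the integrand on the left is at least
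\[
\tfrac12\beta_n(k)\big|(|m_n|-k)_+-(|\tilde m_n|-k)_+\big|^2 .
\]
Finally, $(|\tilde m_n|-k)_+\to(|m|-k)_+$ in $L^2$ by dominated convergence.
\end{proof}

From now on $\beta$ has threshold $a$. Let $\beta_\varepsilon(s)$ be $\varepsilon$ plus a smooth average of $\beta$ over $[s,s+\varepsilon]$, where $\varepsilon<a$. Then $\beta_\varepsilon$ is a smooth positive coefficient, constant near $0$. Also $\beta_\varepsilon\to\beta$ uniformly with bounded Lipschitz constants.

\medskip\noindent\textbf{Step 2. A bound independent of the coefficient.}

\begin{lemma}\label{sup}
Every solution is bounded. There is $C$, depending only on $K$, such that $T=\|m\|_\infty$ satisfies
\begin{equation}\label{supest}
(T-k)_+^4\le C\,T^3\,\|(|m|-k)_+\|_2\qquad\text{for all }k>j .
\end{equation}
\end{lemma}

\begin{proof}
We first take $\beta_\varepsilon$ as the coefficient and drop the index. Then $F$ is a smooth bi-Lipschitz diffeomorphism, and $\phi$ solves the uniformly elliptic equation $\dv F^{-1}(\nabla\phi)=0$ with the conormal condition. Hence $\phi\in C^\infty(\overline\Omega)$, by \cite[Chapter 10]{LU} or \cite{Li} and Schauder theory.

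Put $\mu=|m|$, $t=|\nabla\phi|=\mu\beta(\mu)$ and $b=\beta(\mu)+\mu\beta'(\mu)\ge\beta(\mu)$. The symmetric matrix $\mathbb A=DF(m)^{-1}$ has eigenvalue $1/b$ along $m$ and $1/\beta$ on $m^\perp$. Differentiating the equation gives
\begin{equation}\label{lin}
\partial_im=\mathbb A\nabla\partial_i\phi,\qquad \dv(\mathbb A\nabla\partial_i\phi)=0 .
\end{equation}
Since $\nabla\phi-F(je_3)\in L^2$, local boundedness for \eqref{lin} shows that $m\to je_3$ at infinity. So $w_k=(\mu-k)_+$ has bounded support.

Where $t>0$, set $\nu=\nabla\phi/t$. Then \eqref{lin} yields
\[
\dv(\mathbb A\nabla t)=t\sum_i\mathbb A\nabla\nu_i\cdot\nabla\nu_i\ge0 .
\]
On $\partial\Omega$ we have $\nabla\phi\cdot n=0$. Differentiating this along $\nabla\phi$ gives $|\partial_nt|\le Ct$. As $\mathbb An=n/\beta$, it follows that $|\mathbb A\nabla t\cdot n|\le C\mu$. Moreover $\mathbb A\nabla t\cdot\nabla\mu=b\,\mathbb A\nabla\mu\cdot\nabla\mu\ge|\nabla\mu|^2$. Testing with $w_k$ therefore gives
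\begin{equation}\label{cacc}
\|\nabla w_k\|_2^2\le C\,T\int_{\partial\Omega}w_k ,
\end{equation}
and the coefficient has disappeared from the estimate.

For Lipschitz $w$ with bounded support, the Sobolev and trace inequalities in $\Omega$ give
\[
\|w\|_{L^4(\partial\Omega)}\le C\|\nabla w\|_2,\qquad \|w\|_{L^2(\partial\Omega)}^2\le C\|w\|_2\|\nabla w\|_2 .
\]
Let $\omega(k)$ be the area of $\{\mu>k\}\cap\partial\Omega$. From \eqref{cacc} we get $\|w_k\|_{L^4(\partial\Omega)}\le CT\omega(k)^{3/4}$, so
\[
(l-k)^4\omega(l)\le CT^4\omega(k)^3\qquad(l>k>j).
\]
By Stampacchia's iteration, $\omega(l)=0$ for some $l\le k+CT\omega(k)^{1/2}$. Then $w_l=0$ by \eqref{cacc}. Hence
\[
T\le k+CT\omega(k)^{1/2}\qquad\text{for all }k>j .
\]
If $T>k$, apply this at the level $(T+k)/2$ and use Chebyshev's inequality. We find $(T-k)^2\le CT\|w_k\|_{L^2(\partial\Omega)}$. Since $\|\nabla w_k\|_2\le CT$ by \eqref{cacc}, the second trace inequality gives \eqref{supest}.

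Now let $\varepsilon\to0$. By Lemma \ref{stab} and \eqref{supest}, the norms $\|m_\varepsilon\|_\infty$ stay bounded, and their lower limit is at least $\|m\|_\infty$. The function $T\mapsto(T-k)_+^4/T^3$ is nondecreasing, so \eqref{supest} passes to the limit.
\end{proof}

\medskip\noindent\textbf{Step 3. Proof of (1) and (2).}
Take $k=2j\|z_R\|_\infty$. By convexity,
\[
W_j(jz_R)\le(F(jz_R)-F(je_3))\cdot(jz_R-je_3)\le4\beta(k)k^2 .
\]
Minimality, \eqref{zL} and \eqref{tail} give $\|(|m|-k)_+\|_2\le Ck$, because the factor $\beta(k)$ cancels. By \eqref{supest}, $(T-k)_+^4\le CT^3k$, so $T\le Ck$. This proves (1).

For (2), write $T_n=T(\beta_n,j_n)$ and $T=T(\beta,j)$. We have $\liminf T_n\ge T$, by Lemma \ref{stab} if $j>a$ and by $T_n\ge j_n$ if $j=a$. In view of \eqref{supest}, it remains to show that
\[
\|(|m_n|-k)_+\|_2\to0\qquad\text{for every }k>T .
\]
If $j>a$, this is Lemma \ref{stab}. If $j=a$, then $W_j=W\le\frac12\Lambda(|\xi|-a)_+^2$. Comparing $m_n$ with $j_nz_L$ and using \eqref{tail} and \eqref{zL}, we obtain
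\[
\tfrac12\beta(k)\limsup_{n\to\infty}\|(|m_n|-k)_+\|_2^2\le\int_\Omega W(az_L)\le C\Lambda a^2L^{-4}L^3 .
\]
Here $\beta(k)>0$, and letting $L\to\infty$ proves (2).

\medskip\noindent\textbf{Step 4. Continuity of $\nabla\phi$.}
Results of the following kind are known; see Tsubouchi \cite{Ts} and, for related equations, \cite{CF,Mo}. We need a uniform modulus and include a proof along the same lines.

\begin{lemma}\label{cont}
Suppose that $|m|\le T$, $\dv m=0$ and $F(m)=\nabla\phi$ in $B_2$. Then $\nabla\phi$ has in $B_{1/2}$ a modulus of continuity depending only on $\beta$ and $T$.
\end{lemma}

\begin{proof}
Solve $\dv m_\varepsilon=0$, $F_\varepsilon(m_\varepsilon)=\nabla\phi_\varepsilon$, with $\phi_\varepsilon-\phi\in H_0^1(B_2)$. Let $\Lambda$ be a common Lipschitz constant for the $F_\varepsilon$. As $F_\varepsilon$ is the gradient of a convex function,
\begin{align*}
\Lambda^{-1}\int_{B_2}|F_\varepsilon(m_\varepsilon)-F_\varepsilon(m)|^2&\le\int_{B_2}(F_\varepsilon(m_\varepsilon)-F_\varepsilon(m))\cdot(m_\varepsilon-m)\\
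&=\int_{B_2}(F(m)-F_\varepsilon(m))\cdot(m_\varepsilon-m).
\end{align*}
Together with $|\xi|\le1+|F_\varepsilon(\xi)|/\beta(1)$, this gives $\nabla\phi_\varepsilon\to\nabla\phi$ in $L^2(B_2)$. So it suffices to find a modulus for the smooth functions $\phi_\varepsilon$. We drop the index again.

Fix $\delta>0$. In \eqref{lin} we have $\mathbb A\ge\Lambda^{-1}I$ everywhere, and $\mathbb A\le I/\min\{\delta,\beta(1)\}$ where $|\nabla\phi|\ge\delta$. So for each $e\in\{\pm e_1,\pm e_2,\pm e_3\}$ the function $w_e=(\partial_e\phi-\delta)_+$ is a subsolution of a uniformly elliptic equation, with constants independent of $\varepsilon$. Taking $\delta=1$, we see that $\nabla\phi$ and $m$ are uniformly bounded in $B_1$.

Next we claim that there is $\theta=\theta(\delta)>0$ such that, for every level $k$ and every ball $B_r(x)\subset B_1$,
\begin{equation}\label{DG}
|\{\partial_e\phi>k\}\cap B_r(x)|\le\theta|B_r|\quad\Longrightarrow\quad\partial_e\phi\le k+\delta\ \text{ in }B_{r/2}(x).
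\end{equation}
We may rescale to $r=1$ and assume that $k$ is bounded. Let $w=(\partial_e\phi-k)_+$, and let $0\le\eta\le1$ be a cutoff. Test $\dv\partial_em=0$ with $\eta^2w$ and integrate by parts once more:
\[
\Lambda^{-1}\int\eta^2|\nabla w|^2\le-\int w\,\partial_em\cdot\nabla\eta^2=\int m\cdot\partial_e(w\nabla\eta^2).
\]
Since $m$ and $w$ are bounded, it follows that
\[
\int|\nabla(\eta w)|^2\le C\big(\sup|\nabla\eta|^2+\sup|D^2\eta|\big)\,|\{w>0\}\cap\operatorname{supp}\eta| .
\]
Let $Y_i$ be the measure of the set where $\partial_e\phi>k+\delta(1-2^{-i})$ in the ball of radius $(1+2^{-i})/2$. Sobolev's inequality gives $Y_{i+1}\le C\delta^{-6}16^{3i}Y_i^3$. So $Y_i\to0$ if $Y_0$ is small, which is \eqref{DG}.

Now fix $x\in B_{1/2}$ and $\theta'>0$. The sum $\sum_e\sup_{B_r(x)}w_e$ is bounded and nondecreasing in $r$. So it drops by at most $\theta'$ from $r$ to $r/4$ for some $r=4^{-i}/2$ with $i\le C/\theta'$. By the weak Harnack inequality \cite[Theorem 8.18]{GT}, the mean of $\sup_{B_r(x)}w_e-w_e$ over $B_{r/2}(x)$ is at most $C_\delta\theta'$.

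Choose $\theta'=\delta\theta/C_\delta$ and put $N_e=\sup_{B_r(x)}\partial_e\phi$. If $N_e\ge2\delta$, then $\partial_e\phi<N_e-\delta$ on at most a fraction $\theta$ of $B_{r/2}(x)$. By \eqref{DG} in the direction $-e$, we get $\partial_e\phi\ge N_e-2\delta$ in $B_{r/4}(x)$. If instead $N_e<2\delta$ and $N_{-e}<2\delta$, then $|\partial_e\phi|\le2\delta$ in $B_r(x)$. In all cases each $\partial_e\phi$ oscillates by at most $4\delta$ in $B_{r/4}(x)$.
\end{proof}

The lemma is invariant under the scaling $\phi\mapsto\phi(rx)/r$. Hence, for a solution of Problem R, $\nabla\phi$ is continuous in $\Omega$ and uniformly continuous near infinity. Since $\nabla\phi-F(je_3)\in L^2$, it tends to $F(je_3)$ at infinity.

\medskip\noindent\textbf{Step 5. The zone has nonempty interior.}
The function $\phi$ is Lipschitz on $\overline\Omega$, and $m\cdot\nabla\phi\ge a|\nabla\phi|$. Let $E=\{x\in\Omega:\phi<t\}$, and let $\eta\ge0$ be Lipschitz with compact support in $\R^3$. Test $\dv m=0$ with $\eta\min\{1,(t-\phi)_+/\varepsilon\}$ and let $\varepsilon\to0$. This gives
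\begin{equation}\label{cal}
a\int_\Omega\eta\,d|D\chi_E|\le\int_Em\cdot\nabla\eta .
\end{equation}
The same holds for $E=\{\phi>t\}$ with $-m$ in place of $m$.

Put $\mathcal V(s)=|E\cap B_s(x)|$. With radial $\eta$, \eqref{cal} bounds the perimeter of $E\cap B_s(x)$ in $\Omega$ by $(1+T/a)\mathcal V'(s)$ for a.e.\ $s$. The isoperimetric inequality for bounded subsets of $\Omega$ then gives $\mathcal V^{2/3}\le C\mathcal V'$. Since $E$ is open, there is $c>0$, independent of $t$, such that
\begin{equation}\label{dens}
|E\cap B_s(x)|\ge cs^3\qquad\text{for all }x\in\overline E,\ s>0 .
\end{equation}

Let $x_0$ minimize $\phi$ on $\partial\Omega$, and normalize $\phi(x_0)=0$. Extend $\phi$ to a Lipschitz function on $\R^3$ and set
\[
\phi_n(y)=\phi(x_0+r_ny)/r_n,\qquad m_n(y)=m(x_0+r_ny),\qquad r_n\to0 .
\]
The rescaled domains converge to a half-space $\mathbb H$. Along a subsequence, $\phi_n\to\bar\phi$ locally uniformly and $m_n\to\bar m$ weakly-$*$. Here $\dv\bar m=0$ in $\R^3$ and $\bar m=0$ outside $\mathbb H$.

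We claim that $|\bar m|\le a$. For each constant $\xi$ we have $(\nabla\phi_n-F(\xi))\cdot(m_n-\xi)\ge0$ in the rescaled domain. This passes to the limit in $\mathbb H$, because $m_n\cdot\nabla\phi_n=\dv(\phi_nm_n)$. As $\xi$ is arbitrary and $F$ is continuous, $\nabla\bar\phi=F(\bar m)$ a.e.\ in $\mathbb H$. Even reflection across $\partial\mathbb H$ gives a solution in $\R^3$ with bounded flux. By Lemma \ref{cont} on arbitrarily large balls, the reflected $\bar\phi$ is affine. It is even, nonnegative on $\partial\mathbb H$ and zero at the origin, so it vanishes. Thus $F(\bar m)=0$, which proves the claim.

Suppose now that $x_0\in\overline E$, where $E=\{\phi<0\}$. Since $\phi\ge0$ on $\partial\Omega$, the test function in \eqref{cal} extends by zero to $K$. So \eqref{cal} holds with the perimeter taken in $\R^3$. By $BV$ compactness, a subsequence of the rescaled sets converges in $L^1_{\rm loc}$ to a set $E_\infty\subset\mathbb H$. It satisfies \eqref{dens} at the origin, and
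\begin{equation}\label{cal2}
a\int_{\R^3}\eta\,d|D\chi_{E_\infty}|\le\int_{E_\infty}\bar m\cdot\nabla\eta .
\end{equation}
Let $E'$ differ from $E_\infty$ in a compact set, near which $\eta=1$. The right side of \eqref{cal2} then equals $\int_{E'}\bar m\cdot\nabla\eta$. This is at most $a\int\eta\,d|D\chi_{E'}|$, because $\dv\bar m=0$ and $|\bar m|\le a$. So $E_\infty$ locally minimizes perimeter in $\R^3$.

Every such set, if neither it nor its complement is null, is a half-space \cite[Chapter 17]{Gi}. By \eqref{dens}, $E_\infty=\mathbb H$. But then the right side of \eqref{cal2} is $\int_{\R^3}\bar m\cdot\nabla\eta=0$ for all $\eta$, a contradiction.

Hence $\phi\ge0$ in $\Omega\cap B_s(x_0)$ for some $s>0$. Applying \eqref{dens} to $\{\phi<t\}$ at $x_0$ and letting $t\downarrow0$, we find that $\{\phi=0\}$ has positive measure. By \eqref{dens}, a density point of this set in $\Omega$ lies neither in the closure of $\{\phi>0\}$ nor in that of $\{\phi<0\}$. So $\phi$ vanishes near that point. This completes the proof of (3).

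\medskip\noindent\textbf{Step 6. Local strict subsolutions.}

\begin{lemma}\label{gap}
Let $m\in\mathcal R$, and let $x_0\in\Omega$ be a Lebesgue point of $m$ with $|m(x_0)|<a$. Then there are a ball $D\subset\Omega$ centered at $x_0$, a number $\delta>0$ and $m'\in\mathcal R$ such that $\nabla\phi=0$ and $|m'|\le a-\delta$ in $D$.
\end{lemma}

\begin{proof}
Put $m_0=m(x_0)$ and $\theta=a-|m_0|$. Let $\varepsilon_0>0$ be a small constant, to be chosen depending on $\theta$ and $T$. At every sufficiently small scale we may rescale so that $x_0=0$, $B_2\subset\Omega$ and $\int_{B_2}|m-m_0|\le\varepsilon_0$. We claim that, for some $\delta\in(0,a)$ and all Lipschitz $f$,
\begin{equation}\label{cut}
\delta\int_{B_{1/2}}|\nabla f|\le\int_{B_1}\big(\lambda|\nabla f|-m\cdot\nabla f\big),\qquad\lambda=\max\{a,|m|\}.
\end{equation}

The proof uses only that $\dv m=0$, $|m|\le T$ and $\int_{B_1}|m-m_0|\le\varepsilon_0$. By mollification we may therefore assume that $m$ and $f$ are smooth. Let $t$ be a regular value of $f$, and set $\Sigma=\{f=t\}$ and $\nu=\nabla f/|\nabla f|$. Define
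\[
p(s)=\operatorname{area}(\Sigma\cap B_s),\qquad d=\int_{\Sigma\cap B_1}(\lambda-m\cdot\nu).
\]
By the coarea formula it suffices to prove $p(1/2)\le Cd$, with $C=C(\theta,T)$.

Let $E$ be either $\{f>t\}$ or $\{f<t\}$. On $\Sigma$ we have $\theta\le(\lambda-m\cdot\nu)+(m-m_0)\cdot\nu$, and the first bracket is nonnegative. The divergence theorem for $m-m_0$ in $E\cap B_s$ gives, for a.e.\ $s<1$,
\begin{equation}\label{ps}
\theta p(s)\le d+\int_{E\cap\partial B_s}|m-m_0| .
\end{equation}
Hence $\theta p(s_0)\le d+5\varepsilon_0$ for some $s_0\in(3/4,1)$. If $d\ge\varepsilon_0$, we are done.

Otherwise $p(s_0)\le6\varepsilon_0/\theta$. By the relative isoperimetric inequality, we can choose $E$ so that $\mathcal V(s)=|E\cap B_s|$ satisfies
\[
\mathcal V(s_0)\le C(\varepsilon_0/\theta)^{3/2}.
\]
By \eqref{ps}, $\theta p(s)\le d+2T\mathcal V'(s)$. If $\mathcal V'\le d$ on a subset of $(1/2,3/4)$ of positive measure, we are again done. If not, then $\mathcal V'>d$ a.e.\ in this interval. There $\mathcal V>0$, and the isoperimetric inequality gives
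\[
\mathcal V^{2/3}\le C(p+\mathcal V')\le C(\theta,T)\,\mathcal V' .
\]
Thus $\mathcal V(3/4)\ge c(\theta,T)>0$, which is impossible for small $\varepsilon_0$. This proves \eqref{cut}.

For $f=\phi$ the right side of \eqref{cut} vanishes, so $\nabla\phi=0$ in $B_{1/2}$. Passing to a smaller scale, we may assume that $\nabla\phi=0$, and hence $\lambda=a$, in $B_1$. Then \eqref{cut} for $\pm f$ says that
\[
\Big|\int_{B_1}m\cdot\nabla f\Big|\le\int_{B_1}(a-\delta\chi_{B_{1/2}})|\nabla f| .
\]
By the Hahn--Banach theorem in $L^1(B_1;\R^3)$, there is $m'$ with $|m'|\le a-\delta\chi_{B_{1/2}}$ in $B_1$ and $\int_{B_1}(m'-m)\cdot\nabla f=0$ for all Lipschitz $f$. Set $m'=m$ outside $B_1$. Then $m'\in\mathcal M_j$ and $F(m')=F(m)$, so $m'\in\mathcal R$. Take $D=B_{1/2}$.
\end{proof}

\medskip\noindent\textbf{Step 7. A solution with $|m|\ge a$.}
With the weak topology, $\mathcal R$ is a compact metrizable space, and $m\mapsto\|m-je_3\|_2$ is lower semicontinuous on it. By Baire's theorem this function has a point of continuity $m$. Every sequence in $\mathcal R$ that converges weakly to $m$ then converges strongly. We show that $|m|\ge a$ a.e.

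If not, take $x_0$, $D$, $\delta$ and $m'$ from Lemma \ref{gap}. Observe that adding to an element of $\mathcal R$ a divergence free field with compact support in $D$ gives an element of $\mathcal R$, provided the sum has length at most $a$ in $D$.

For $s\in(0,1)$ the field $m^s=(1-s)m+sm'$ lies in $\mathcal R$, and $|m^s|\le a-s\delta$ in $D$. Being bounded and divergence free, it can be written in $D$ as $\curl Y$ with $Y\in W^{1,4}_{\rm loc}$. In particular $Y$ is continuous. Fix $\eta\in C_c^\infty(D)$ with $0\le\eta\le1$ and $\eta=1$ on a smaller ball $D'$ centered at $x_0$. Denoting mollification by a subscript $\varepsilon$, we have
\[
m^s+\curl\big(\eta(Y_\varepsilon-Y)\big)=\eta\,m^s_\varepsilon+(1-\eta)m^s+\nabla\eta\times(Y_\varepsilon-Y).
\]
The last term tends to zero uniformly. Letting first $\varepsilon$ and then $s$ tend to zero, we obtain $m_n\in\mathcal R$ such that $\|m_n-m\|_2\to0$, each $m_n$ is smooth in $D'$, and $\sup_{D'}|m_n|<a$.

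Fix $\eta_1\in C_c^\infty(D')$ with $0\le\eta_1\le1$ and $\eta_1(x_0)=1$. Put
\[
\vartheta_n=\eta_1\frac{a^2-|m_n|^2}{4a},\qquad\text{so that}\quad 0\le\vartheta_n\le\tfrac12(a-|m_n|)\ \text{ in }D' .
\]
For large $l$ the fields
\[
m_{n,l}=m_n+\curl\big(l^{-1}\vartheta_n\sin(lx_1)e_2\big)=m_n+\vartheta_n\cos(lx_1)e_3+O(l^{-1})
\]
lie in $\mathcal R$. As $l\to\infty$ they converge weakly to $m_n$, and $\|m_{n,l}-m_n\|_2^2\to\frac12\|\vartheta_n\|_2^2$. On the other hand,
\[
\lim_{n\to\infty}\|\vartheta_n\|_2^2=\frac1{16a^2}\int\eta_1^2(a^2-|m|^2)^2>0 .
\]
So a diagonal sequence converges to $m$ weakly but not strongly, a contradiction.

\medskip\noindent\textbf{Step 8. Bodies of revolution.}
In this case $\mathcal R$ is invariant under the orthogonal maps that fix the $x_3$-axis pointwise. Averaging over them gives $m\in\mathcal R$ of the form
\[
m=r^{-1}(\partial_r\Psi\,e_3-\partial_3\Psi\,e_r),
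\]
with $\Psi(r,x_3)$ locally Lipschitz on $\{r\ge0\}$. Let $U$ be the section of the interior of $\{\nabla\phi=0\}$ by an open meridian half-plane. It is bounded and open, and $|\nabla\Psi|\le ar$ in $U$. For $y\in U$ define
\[
\tilde\Psi(y)=\inf_\Gamma\Big\{\Psi(\Gamma(0))+\int_\Gamma ar\,ds\Big\},
\]
where $\Gamma$ runs over Lipschitz paths in $U$ from a point of $\partial U$ to $y$. Then $0\le\tilde\Psi-\Psi\le C\operatorname{dist}(\cdot,\partial U)$.

Near a point of $U$, $\tilde\Psi$ is the minimum of the functions $\tilde\Psi(y')+d(y',\cdot)$. Here $d$ is the distance of the metric $a^2r^2(dr^2+dx_3^2)$, and $y'$ runs over a small geodesic circle around the point. These functions are bounded in $C^2$ near the center, and their gradients have length $ar$. So $\tilde\Psi$ is locally semiconcave in $U$, with $|\nabla\tilde\Psi|=ar$ a.e. In particular $\nabla\tilde\Psi\in BV_{\rm loc}(U)$.

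Replace $\Psi$ by $\tilde\Psi$ in $U$. The resulting field is bounded and divergence free off the axis, hence in $\R^3$. It has length $a$ in the interior of $\{\nabla\phi=0\}$ and equals $m$ a.e.\ elsewhere, so it lies in $\mathcal R$. By Lemma \ref{gap}, $|m|\ge a$ a.e.\ outside that interior. This proves (4) and finishes the proof of Theorem \ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{Be} L. Bers, \emph{Existence and uniqueness of a subsonic flow past a given profile}, Comm. Pure Appl. Math. 7 (1954), 441--504.

\bibitem{BCS} L. Brasco, G. Carlier and F. Santambrogio, \emph{Congested traffic dynamics, weak flows and very degenerate elliptic equations}, J. Math. Pures Appl. 93 (2010), 652--671.

\bibitem{CGN} A. Chambolle, M. Goldman and M. Novaga, \emph{Fine properties of the subdifferential for a class of one-homogeneous functionals}, arXiv:1210.8168.

\bibitem{Ch} C. K. Chu, \emph{Magnetohydrodynamic nozzle flow with three transitions}, Phys. Fluids 5 (1962), 550--559.

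\bibitem{CM} A. Cianchi and V. Maz'ya, \emph{Global Lipschitz regularity for a class of quasilinear elliptic equations}, Comm. Partial Differential Equations 36 (2011), 100--133.

\bibitem{CF} M. Colombo and A. Figalli, \emph{Regularity results for very degenerate elliptic equations}, J. Math. Pures Appl. 101 (2014), 94--117.

\bibitem{DM} B. Dacorogna and P. Marcellini, \emph{Implicit Partial Differential Equations}, Birkh\"auser, 1999.

\bibitem{DS} C. De Lellis and L. Sz\'ekelyhidi Jr., \emph{The Euler equations as a differential inclusion}, Ann. of Math. 170 (2009), 1417--1436.

\bibitem{DLP} H. De Sterck, B. C. Low and S. Poedts, \emph{Complex magnetohydrodynamic bow shock topology in field-aligned low-$\beta$ flow around a perfectly conducting cylinder}, Phys. Plasmas 5 (1998), 4015--4027.

\bibitem{DO} G.-C. Dong and B. Ou, \emph{Subsonic flows around a body in space}, Comm. Partial Differential Equations 18 (1993), 355--379.

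\bibitem{FG} R. Finn and D. Gilbarg, \emph{Three-dimensional subsonic flows, and asymptotic estimates for elliptic partial differential equations}, Acta Math. 98 (1957), 265--296.

\bibitem{Ga} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations}, 2nd ed., Springer, 2011.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Gi} E. Giusti, \emph{Minimal Surfaces and Functions of Bounded Variation}, Birkh\"auser, 1984.

\bibitem{Gr} H. Grad, \emph{Reducible problems in magneto-fluid dynamic steady flows}, Rev. Modern Phys. 32 (1960), 830--847.

\bibitem{GW} X. Gu and T.-Y. Wang, \emph{On subsonic and subsonic-sonic flows with general conservatives force in exterior domains}, arXiv:2001.09300.

\bibitem{Im} I. Imai, \emph{On flows of conducting fluids past bodies}, Rev. Modern Phys. 32 (1960), 992.

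\bibitem{Ko} M. N. Kogan, \emph{Magnetodynamics of plane and axisymmetric flows of a gas with infinite electrical conductivity}, J. Appl. Math. Mech. 23 (1959), 92--106.

\bibitem{LU} O. A. Ladyzhenskaya and N. N. Ural'tseva, \emph{Linear and Quasilinear Elliptic Equations}, Academic Press, 1968.

\bibitem{Li} G. M. Lieberman, \emph{Boundary regularity for solutions of degenerate elliptic equations}, Nonlinear Anal. 12 (1988), 1203--1219.

\bibitem{MR} J. E. McCune and E. L. Resler Jr., \emph{Compressibility effects in magnetoaerodynamic flows past thin bodies}, J. Aero/Space Sci. 27 (1960), 493--503.

\bibitem{Mo} C. Mooney, \emph{Minimizers of convex functionals with small degeneracy set}, arXiv:1903.03103.

\bibitem{SR} W. R. Sears and E. L. Resler Jr., \emph{Magneto-aerodynamic flow past bodies}, Adv. Appl. Mech. 8 (1964), 1--68.

\bibitem{Se} R. Seebass, \emph{On ``transcritical'' and ``hypercritical'' flows in magnetogasdynamics}, Quart. Appl. Math. 19 (1961), 231--237.

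\bibitem{Sh} M. Shiffman, \emph{On the existence of subsonic flows of a compressible fluid}, J. Rational Mech. Anal. 1 (1952), 605--652.

\bibitem{St} G. Strang, \emph{Maximal flow through a domain}, Math. Programming 26 (1983), 123--143.

\bibitem{Ta} T. Taniuti, \emph{An example of isentropic steady flow in magnetohydrodynamics}, Progr. Theoret. Phys. 19 (1958), 749.

\bibitem{Ts} S. Tsubouchi, \emph{Continuous differentiability of a weak solution to very singular elliptic equations involving anisotropic diffusivity}, arXiv:2208.14640.

\bibitem{WWW} D. Wang, T.-Y. Wang and W. Wang, \emph{Global three-dimensional subsonic Euler flows past an axisymmetric obstacle with large vorticity}, arXiv:2602.22598.

\bibitem{WY} S. Weng and W. Yang, \emph{On three dimensional steady super-Alfv\'enic magnetohydrodynamics shocks with aligned fields}, arXiv preprint, 2025.

\bibitem{WY2} S. Weng and W. Yang, \emph{Steady super-Alfv\'enic MHD shocks with aligned fields in two-dimensional almost flat nozzles}, arXiv:2510.25374.

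\end{thebibliography}

\end{document}
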